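# THE DEGREE OF QUADRATURE FORMULAS WITH NODES ON A LATTICE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A quadrature formula with $m$ nodes for the normal distribution can have degree $2m-1$. We show that its degree is at most $m+4\log_2 m$ if the nodes lie on a lattice $c\mathbb Z$, whatever the spacing $c$. Positive lattice formulas of degree $m+2$ are constructed for every odd $m\ge3$. Hence a one-dimensional lattice Boltzmann model of degree $n$ needs $n-O(\log n)$ velocities, asymptotically twice the Gaussian number. For the weight $e^{-x^2}$ and rational nodes the answer is exact: the equations introduced by Hausdorff for Waring's problem are solvable if and only if $n\le m$. Logarithmic bounds are also obtained for the Legendre and Laguerre weights.

AMS Subject Classification: 65D32, 33C45, 11D72

Keywords and phrases: Gauss–Hermite quadrature, rational nodes, Hausdorff equations, lattice Boltzmann method, quasi-orthogonal polynomials, $p$-adic valuations.

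## 1. Introduction

For $\theta>0$ the normal distribution with variance $\theta$ defines the functional

$$L_\theta(f)=\frac1{\sqrt{2\pi\theta}}\int_{-\infty}^\infty f(x)e^{-x^2/(2\theta)}\,dx ,$$

with moments

$$L_\theta(x^{2k})=(2k-1)!!\,\theta^k,\qquad L_\theta(x^{2k+1})=0. \tag{1.1}$$

Let $L$ be integration with respect to a probability measure with infinite support and finite moments. Distinct real nodes $x_1,\dots,x_m$ and real weights $\lambda_1,\dots,\lambda_m$ form a *formula of degree $n$* for $L$ if

$$\sum_{i=1}^m\lambda_i f(x_i)=L(f)\qquad\text{for all polynomials } f \text{ with } \deg f\le n. \tag{1.2}$$

The formula is *positive* if all $\lambda_i>0$. Any $m$ nodes carry a formula of degree $m-1$. One always has $n\le2m-1$, with equality for the Gauss formula (see Szegő (1975)). The question of how much of this range survives when the nodes are rational has arisen in two settings.

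The first is Waring's problem. Hausdorff (1909) simplified Hilbert's solution by means of rational solutions of (1.2) for $L_{1/2}$, that is, for the weight $e^{-x^2}$; see also Nesterenko (2006). His solutions have $n=m-1$. The work of Schur (1931) on Hermite polynomials excludes $n=2m-1$ for $m\ge2$. Sawa and Uchida (2019, 2020) studied the problem of determining the pairs $(m,n)$ for which these equations, and their analogues for other classical weights, have rational solutions. They proved nonexistence theorems for $n=2m-2$. We know of no result for the range in between.

The second is the lattice Boltzmann method. The discrete velocities of a model are the nodes of a formula for $L_1$, and the degree determines which moments of the Maxwell distribution are reproduced (Shan, Yuan and Chen (2006)). Exact streaming requires the nodes to lie in $c\mathbb Z$ for some $c>0$, and one wants as few of them as possible. Small lattices for low degrees are given by Chikatamarla and Karlin (2009), Shan (2016) and Ye et al. (2019). To our knowledge, no lower bound for general $n$ has improved on the Gaussian bound $(n+1)/2$ by more than a constant. Division by $c$ turns a lattice formula into a formula for $L_\theta$, $\theta=c^{-2}$, with integer nodes. This is again the problem of rational nodes, except that the variance is now free and is usually irrational.

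Section 2 contains a $p$-adic criterion which bounds $n-m$ in terms of the moments alone. In Section 3 we use it to show that Hausdorff's equations have a rational solution if and only if $n\le m$. We then show that the least number $q(n)$ of nodes of a lattice formula of degree $n\ge4$ satisfies

$$n-4\log_2 n\ \le\ q(n)\ \le\ n-1 .$$

The lower bounds do not assume symmetry or positivity, and they place no restriction on the size of the nodes. The Legendre and Laguerre weights are treated in Section 4.

## 2. Preliminaries

Throughout, $\omega(x)=\prod_{i=1}^m(x-x_i)$ is the node polynomial. If (1.2) holds with $n\ge m$, then

$$L(\omega R)=0\qquad\text{whenever }\deg R\le n-m. \tag{2.1}$$

Conversely, suppose that (2.1) holds. Division by $\omega$ shows that the interpolatory weights

$$\lambda_i=L\Bigl(\frac{\omega(x)}{(x-x_i)\,\omega'(x_i)}\Bigr) \tag{2.2}$$

give a formula of degree $n$. These weights depend continuously on the nodes and the moments, and they are positive at the Gauss nodes. This yields the following elementary existence statement.

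**Lemma 2.1.** *If $L$ has rational moments, then for every $m\ge1$ there is a positive formula of degree $m$ with $m$ rational nodes and rational weights.*

**Proof.** Put $\omega_1(x)=\prod_{i<m}(x-x_i)$. At the Gauss nodes we have $L(\omega_1)=\lambda_m\omega_1(x_m)\ne0$ and $x_m=L(x\omega_1)/L(\omega_1)$. Move $x_1,\dots,x_{m-1}$ to nearby rational numbers and define $x_m$ by the same quotient. Then $x_m$ is rational and close to its original value, and $L(\omega)=0$. The weights (2.2) are rational and remain positive. ∎

Let $p$ be a prime. We denote by $v$ any extension of the $p$-adic valuation to the algebraic numbers, with $v(p)=1$ and $v(0)=\infty$. For $1\le l\le k$, Legendre's formula gives $v(l!)\le(l-1)/(p-1)$, and Kummer's theorem gives $v\binom kl\le\log_pk$. Therefore

$$v\Bigl(\frac{k!}{(k-l)!}\Bigr)\le\frac{l-1}{p-1}+\log_pk. \tag{2.3}$$

Assume that $L$ has algebraic moments. Fix a rational *centre* $\gamma$ and put $\mu_j=L((x-\gamma)^j)$. We call an index $J\ge0$ *dominant* if $\mu_J\ne0$ and

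$$v(\mu_j)>v(\mu_J)\quad(j>J),\qquad\qquad v(\mu_j)+J-j>v(\mu_J)\quad(0\le j<J). \tag{2.4}$$

The next lemma rests on the classical principle behind Newton polygons: a sum cannot vanish if one term has smaller valuation than all the others. Sawa and Uchida (2020) applied Newton polygons to Christoffel–Darboux kernels in the case $n=2m-2$. Here the principle is applied to the sum $L(\omega R)$ itself.

**Lemma 2.2.** *Let a formula of degree $n\ge m$ have rational nodes, and let $u$ be the number of nodes with $v(x_i-\gamma)\ge1$. Then none of the indices $u,u+1,\dots,u+n-m$ is dominant. In particular, if any $k\ge2$ consecutive nonnegative integers include a dominant index, then $n\le m+k-2$.*

**Proof.** Write $y=x-\gamma$ and $y_i=x_i-\gamma$. The $y_i$ are rational, so each of them satisfies either $v(y_i)\ge1$ or $v(y_i)\le0$. Hence, for some constant $C\ne0$,

$$\omega=C\prod_{v(y_i)\ge1}(y-y_i)\prod_{v(y_i)\le0}\Bigl(1-\frac y{y_i}\Bigr)=C\sum_{k,l\ge0}b_kc_l\,y^{u-k+l},$$

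where $b_0=c_0=1$, $v(b_k)\ge k$ and $v(c_l)\ge0$. Suppose that $J=u+t$ is dominant, with $0\le t\le n-m$. Then

$$L(\omega y^t)=C\sum_{k,l\ge0}b_kc_l\,\mu_{J-k+l}.$$

The term with $k=l=0$ is $\mu_J$, and every other term has larger valuation. For $l>k$ this follows from the first inequality in (2.4). For $l=k>0$ it follows from $v(b_k)>0$. For $l<k$ it follows from $v(b_k)\ge k-l$ and the second inequality in (2.4). Thus $L(\omega y^t)\ne0$, contrary to (2.1). ∎

## 3. Bounds for the Hermite weight

In this section $p=2$. Multiplying the nodes by $2^s$ preserves rationality and replaces $\theta$ by $4^s\theta$. For algebraic $\theta$ we may therefore always arrange that

$$0\le v(\theta)<2. \tag{3.1}$$

We begin with Hausdorff's equations.

**Theorem 3.1.** *Let $\theta>0$ be rational with $v(\theta)$ odd, for example $\theta=\frac12$. A formula of degree $n$ for $L_\theta$ with $m$ rational nodes exists if and only if $n\le m$. In that case the weights can be chosen positive and rational.*

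**Proof.** Existence follows from Lemma 2.1.

For the converse we prove a little more: $n\le m$ holds for every algebraic $\theta$ with $0<v(\theta)<2$. Take $\gamma=0$. By (1.1), the odd moments vanish and $v(\mu_{2k})=k\,v(\theta)$. Both conditions in (2.4) hold for $J=2k$, the first because $v(\theta)>0$ and the second because $v(\theta)<2$. Every even index is therefore dominant, and Lemma 2.2 gives $n\le m$. ∎

**Remark 3.2.** Theorem 3.1 excludes the whole range $m<n\le2m-1$. For the Hermite weight it thus contains the nonexistence results quoted in Section 1.

The bound $n\le m$ remains true for nodes in any real number field $K$ of odd degree. Such a field has a prime above $2$ with odd ramification index. If $v$ is normalized so that $v(K^\times)=\mathbb Z$, then $v(\theta)$ is still odd. After rescaling by a power of a uniformizer, the proofs of Lemma 2.2 and Theorem 3.1 apply unchanged.

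For other variances the conclusion of Theorem 3.1 can fail. The nodes $0,\pm1$ with weights $\frac23,\frac16,\frac16$ have degree $5$ for $\theta=\frac13$. The substantial case is that in which $\theta$ is $2$-adically close to $1$, and there we use the centre $\gamma=-1$.

**Lemma 3.3.** *Let $\theta$ be algebraic with $\eta=v(\theta-1)>0$, and let $\mu_j=L_\theta((x+1)^j)$.*

*a) If $\eta<\frac12$, every odd index is dominant.*

*b) If $\eta>\frac12$, every index $J\equiv1\pmod4$ is dominant.*

*c) If $\eta\ge\frac12$, then for every integer $I\ge1$ there are a dominant index $J$ and an integer $l$ such that*

$$2I-2l+1\le J\le2I+3,\qquad 0\le l\le\max\{0,\,2\log_2I-2\}.$$

**Proof.** Integration by parts gives $L_\theta(xf)=\theta L_\theta(f')$. Hence $\mu_0=\mu_1=1$ and $\mu_{j+1}=\mu_j+j\theta\mu_{j-1}$. Put $A_i=\mu_{2i+1}$ and $A_{-1}=0$. For $i\ge0$ we have

$$\mu_{2i}=A_i-2i\theta A_{i-1}, \tag{3.2}$$

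and elimination of the moments of even order gives

$$A_{i+1}=t_iA_i-2i(2i+1)\theta^2A_{i-1},\qquad t_i=1+(4i+3)\theta. \tag{3.3}$$

Note that $v(\theta)=0$ and $t_i=3(\theta-1)+4(1+i\theta)$.

*Part a).* Here $v(t_i)=\eta$. Since $2\eta<1$, induction in (3.3) shows that $v(A_i)=i\eta$. Then (3.2) gives $v(\mu_{2i})=i\eta$ as well. It follows that (2.4) holds for every odd $J$.

*Parts b) and c).* Now $v(t_i)\ge\frac12$. Define

$$w_i=\min\{v(A_i),\ v(A_{i+1})-\tfrac12\},$$

so that $w_0=0$. We claim that

$$\tfrac12\le w_i-w_{i-1}\le\tfrac12+v(i)\qquad(i\ge1). \tag{3.4}$$

By definition $v(A_{i-1})\ge w_{i-1}$ and $v(A_i)\ge w_{i-1}+\frac12$. So (3.3) gives $v(A_{i+1})\ge w_{i-1}+1$, which proves the left inequality. On the other hand,

$$2i(2i+1)\theta^2A_{i-1}=t_iA_i-A_{i+1}$$

has valuation at least $w_i+\frac12$, whence $v(A_{i-1})\ge w_i-\frac12-v(i)$. Together with $v(A_i)-\frac12\ge w_i-\frac12$, this proves the right inequality. In particular, all $w_i$ are finite.

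For $i\ge1$, (3.4) shows that $v(2i\theta A_{i-1})\ge1+v(i)+w_{i-1}>w_i$. In view of (3.2),

$$v(\mu_{2i})\ge w_i,\qquad v(\mu_{2i+1})\ge w_i\qquad(i\ge0). \tag{3.5}$$

Put $G(i)=w_i-2i$. Call $i$ a *record* if $G(i)<G(h)$ for all $0\le h<i$, and call $i$ *exact* if $v(A_i)=w_i$. We need two observations.

(A) *If $i$ is an exact record, then $J=2i+1$ is dominant.* Indeed, $v(\mu_J)=w_i$. For $j>J$, (3.4) and (3.5) give $v(\mu_j)\ge w_i+\frac12$. For $j=2i$ we have $v(\mu_j)+1>w_i$. For $j\in\{2h,2h+1\}$ with $h<i$ we have

$$v(\mu_j)+J-j\ge w_h+2(i-h)>w_i.$$

(B) *If $i$ is a record but is not exact, then $i+1$ is an exact record.* Indeed, in this case $v(A_{i+1})=w_i+\frac12$, and

$$w_i+\tfrac12\le w_{i+1}\le v(A_{i+1}).$$

So equality holds throughout, and $G(i+1)=G(i)-\frac32$.

To prove b), note that $v(t_i)>\frac12$ when $\eta>\frac12$. We show by induction that

$$v(A_{2k})=k,\qquad v(A_{2k+1})>k+\tfrac12.$$

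For $k=0$ this holds because $A_0=1$ and $A_1=t_0$. In the expression (3.3) for $A_{2k+2}$, the first term has valuation greater than $k+1$, and the second has valuation exactly $k+1$. In the expression for $A_{2k+3}$, both terms have valuation greater than $k+\frac32$. This completes the induction. Consequently $w_i=i/2$ for all $i$, every $i$ is a record, and every even $i$ is exact. Assertion b) now follows from (A).

To prove c), let $i$ be the smallest point at which $G$ attains its minimum on $\{0,\dots,I\}$, and put $l=I-i$. Then $i$ is a record. If $l\ge1$, then (3.4) and (2.3) give

$$0\le G(I)-G(i)\le-\tfrac32\,l+v\Bigl(\frac{I!}{i!}\Bigr)\le-\tfrac12\,l-1+\log_2I,$$

so $l\le2\log_2I-2$. By (A) and (B), one of the indices $2i+1$ and $2i+3$ is dominant. ∎

**Theorem 3.4.** *Let $\theta>0$ be arbitrary, and let a formula of degree $n$ for $L_\theta$ have $m$ rational nodes. Then*

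$$n\le m+4\log_2m. \tag{3.6}$$

*Moreover, $n\le m$ if $\theta$ is transcendental, and*

$$n\le m+2 \tag{3.7}$$

*if $\theta$ is rational or, more generally, algebraic of odd degree.*

**Proof.** We may assume that $n\ge m+1$, so that $L_\theta(\omega)=L_\theta(x\omega)=0$. One of $\omega$ and $x\omega$ has even degree. By (1.1), its integral is a nonzero polynomial in $\theta$ with rational coefficients. Hence $\theta$ is algebraic.

Choose $v$ and normalize as in (3.1). The case $v(\theta)>0$ was excluded in the proof of Theorem 3.1, so $v(\theta)=0$.

Next we show that $v(\theta-1)>0$. Let $\Omega\in\mathbb Z[x]$ be a primitive rational multiple of $\omega$. It is a product of primitive linear factors, so its reduction modulo $2$ has the form $x^a(x+1)^b$. Write $\Omega(x)=P(x^2)+xQ(x^2)$, and let a bar denote reduction to the residue field of $v$. Since $(2k-1)!!$ is odd, (1.1) gives

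$$0=\overline{L_\theta(\Omega)}=\bar P(\bar\theta),\qquad 0=\overline{L_\theta(x\Omega)}=\bar\theta\,\bar Q(\bar\theta).$$

Because $\bar\theta\ne0$, the polynomial $\bar\Omega$ vanishes at the square root of $\bar\theta$. Its only possible zeros are $0$ and $1$, and so $\bar\theta=1$.

Lemma 3.3 therefore applies. If $\eta<\frac12$, part a) and Lemma 2.2 give $n\le m$, which we have excluded. If $\eta>\frac12$, part b) and Lemma 2.2 give (3.7). If $\mathbb Q(\theta)$ has odd degree, we can choose $v$ with odd ramification index on this field. Then $\eta\ne\frac12$, and (3.7) is proved.

It remains to prove (3.6) when $\eta\ge\frac12$. Put $s=n-m$ and suppose that $s>4\log_2m$. From $1\le s\le m-1$ we get $m\ge2$, and hence $s\ge5$. With $u$ as in Lemma 2.2, let

$$I=\Bigl\lfloor\frac{u+s-3}2\Bigr\rfloor .$$

Then $1\le I\le m$. The dominant index $J$ provided by Lemma 3.3 c) satisfies

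$$u+s-3-2l\le J\le u+s,$$

where

$$3+2l\le\max\{3,\,4\log_2m-1\}<s.$$

Thus $u\le J\le u+s$, which contradicts Lemma 2.2. ∎

The following construction shows that the leading term in (3.6) cannot be lowered, even for positive formulas.

**Theorem 3.5.** *For every odd $m\ge3$ there are $\theta>0$ and a positive symmetric formula of degree $m+2$ for $L_\theta$ with $m$ integer nodes.*

**Proof.** Let $m=2k+1$. Let $0,\pm g_1,\dots,\pm g_k$ be the Gauss nodes for $L_1$, that is, the zeros of the monic Hermite polynomial $He_m$. For $y\in\mathbb R^k$ define

$$F(\theta,y)=L_\theta\Bigl(x^2\prod_{i=1}^k(x^2-y_i^2)\Bigr).$$

The generating function $e^{xz-z^2/2}$ of the Hermite polynomials shows that $L_\theta(He_{2j})=(2j-1)!!\,(\theta-1)^j$. Since $xHe_m=He_{2k+2}+(2k+1)He_{2k}$, we obtain

$$F(\theta,g)=(2k+1)!!\;\theta\,(\theta-1)^k .$$

In particular, $F(1,g)=0$ and $F(1+\varepsilon,g)>0$ for every $\varepsilon>0$. If $\lambda>0$ denotes the Gauss weight at $\pm g_k$, the Gauss formula gives

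$$\frac{\partial F}{\partial y_k}(1,g)=-4\lambda g_k^3\prod_{i<k}(g_k^2-g_i^2)\ne0.$$

Hence, for every $\varepsilon>0$, there are rational points $y$ arbitrarily close to $g$ such that $F(1,y)<0<F(1+\varepsilon,y)$. For such a point, choose $\theta\in(1,1+\varepsilon)$ with $F(\theta,y)=0$.

The polynomial $\omega=x\prod_i(x^2-y_i^2)$ satisfies $L_\theta(x\omega)=0$ by construction, and $L_\theta(\omega)=L_\theta(x^2\omega)=0$ by symmetry. The interpolatory formula therefore has degree $m+2$. Its weights are positive if $\varepsilon$ and $|y-g|$ are small. Finally, multiply the nodes by a common denominator and rescale $\theta$ accordingly. ∎

**Corollary 3.6.** *a) Let $q(n)$ be the least number of nodes in a formula of degree $n$ for $L_1$ whose nodes lie in $c\mathbb Z$ for some $c>0$. Let $q^+(n)$ be the corresponding number for positive formulas. For $n\ge4$,*

$$n-4\log_2n\ \le\ q(n)\ \le\ q^+(n)\ \le\ \begin{cases}n-2,&n\text{ odd},\\ n-1,&n\text{ even}.\end{cases}$$

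*b) Suppose that a cubature formula of degree $n\ge1$ for the standard normal distribution on $\mathbb R^d$ has its nodes in $c\mathbb Z^d$. Then every nonzero linear form with integer coefficients takes at least $n-4\log_2n$ distinct values on the nodes.*

**Proof.** For the upper bound in a), apply Theorem 3.5 with $m=n-2$ or $m=n-1$, whichever is odd. The lower bound follows from (3.6), since $q(n)\le n$.

For b), let $a\in\mathbb Z^d$ be nonzero. The image of the formula under $x\mapsto a\cdot x/c$ is a formula of degree $n$ for $L_{|a|^2/c^2}$ with integer nodes. If it has $m\le n$ nodes, then (3.6) gives $m\ge n-4\log_2n$. If $m>n$, there is nothing to prove. ∎

**Remark 3.7.** By part b), a product lattice in fixed dimension $d$ needs $(1-o(1))n^d$ velocities. This is asymptotically $2^d$ times the number in the Gaussian product formula. The corollary does not determine the least total number of nodes of non-product formulas for $d\ge2$.

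The bound (3.7) is attained by the nodes $0,\pm1$ with $\theta=\frac13$. It is also attained by $0,\pm1,\pm2,\pm3$, which have degree $9$ when $\theta$ is the real root of $35\theta^3-70\theta^2+49\theta-12$.

We have not decided whether (3.7) holds for every $\theta$, so a logarithmic gap remains in Corollary 3.6. The proof of Theorem 3.4 shows what an exception would require. The variance $\theta$ would have to be algebraic of even degree and, after the normalization (3.1), satisfy $v(\theta-1)=\frac12$ for every extension $v$ of the $2$-adic valuation.

## 4. The Legendre and Laguerre weights

For the other two standard weights, Lemma 2.1 again provides rational formulas with $n=m$. We show that at most a logarithmic term can be gained. In the Legendre case we work on $[0,1]$, which differs from $[-1,1]$ by a rational change of variable.

**Theorem 4.1.** *Let a formula of degree $n$ for $L$ have $m$ rational nodes.*

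*a) If $L(f)=\int_0^\infty f(x)e^{-x}\,dx$, then $n\le m+2\log_3(2m)$.*

*b) If $L(f)=\int_0^1f(x)\,dx$, then $n\le m+3\log_2m+2$.*

**Proof.** a) Take $p=3$ and $\gamma=0$, so that $\mu_j=j!$. Put $G(j)=v(j!)-j$, and call $j$ a record if $G(j)<G(h)$ for all $0\le h<j$. A record $j$ with $3\mid j+1$ is dominant. If $j$ is a record and $3\nmid j+1$, then $j+1$ is also a record. Thus, for every record $j$, one of $j,j+1,j+2$ is dominant.

Suppose that $s=n-m>2\log_3(2m)$. Then $s\ge2$. With $u$ as in Lemma 2.2, put $I=u+s-2$, so that $0\le I\le2m$. Let $j=I-l$ be the smallest point at which $G$ attains its minimum on $\{0,\dots,I\}$. This point is a record. If $l\ge1$, then (2.3) gives

$$0\le G(I)-G(j)\le\frac{l-1}2+\log_3I-l,$$

so that $l\le2\log_3(2m)-1<s-1$. In all cases $l\le s-2$. Hence $u\le j$ and $j+2\le u+s$, which contradicts Lemma 2.2.

b) Take $p=2$. For a pair $P=(A,B)$ of nonnegative integers let

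$$\beta(P)=\int_0^1x^A(1-x)^B\,dx=\frac{A!\,B!}{(A+B+1)!}=\sum_{j=0}^B\frac{(-1)^j\binom Bj}{A+j+1}.$$

Let $T$ be the set of pairs with $A+B\le2m-1$, and put $\sigma=\lfloor\log_2(2m)\rfloor$. The number $1/\beta(P)$ is an integer. Together with the last expression for $\beta(P)$, this shows that

$$-\sigma\le v(\beta(P))\le0\qquad(P\in T). \tag{4.1}$$

Every rational node satisfies exactly one of the conditions $v(x_i)\ge1$, $v(1-x_i)\ge1$ and $v(x_i)\le-1$. Let $a$ and $b$ be the numbers of nodes of the first and second kind. Up to constants, the corresponding factors of $\omega$ are

$$x-x_i,\qquad(1-x)-(1-x_i),\qquad1-x/x_i .$$

Expanding their product, we obtain

$$\omega=C\sum_{i\le a,\ j\le b,\ l\le m-a-b}c_{ijl}\,x^{a-i+l}(1-x)^{b-j}, \tag{4.2}$$

where $i,j,l\ge0$, $C\ne0$, $c_{000}=1$ and $v(c_{ijl})\ge i+j+l$.

Suppose that $n-m\ge3\sigma$. Then $P_0=(a+\sigma,b+\sigma)$ belongs to $T$, because $a+b+2\sigma\le n\le2m-1$. We select a suitable point near $P_0$ by a finite version of Ekeland's (1974) variational argument. Write $|\cdot|$ for the $\ell^1$-norm, fix $\kappa$ with $\sigma/(\sigma+1)<\kappa<1$, and let $P=(A,B)$ minimize

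$$v(\beta(P))+\kappa\,|P-P_0|$$

on $T$. By (4.1), $\kappa|P-P_0|\le\sigma$, and therefore $|P-P_0|\le\sigma$. Consequently

$$R=x^{A-a}(1-x)^{B-b}$$

is a polynomial of degree at most $3\sigma\le n-m$. The minimality of $P$ and the triangle inequality give

$$v(\beta(Q))\ge v(\beta(P))-\kappa\,|Q-P|\qquad(Q\in T). \tag{4.3}$$

By (4.2),

$$L(\omega R)=C\sum_{i,j,l}c_{ijl}\,\beta(A-i+l,\,B-j).$$

All pairs occurring here lie in $T$, since their coordinate sums are at most $m+\deg R\le n$. By (4.3), the term with index $(i,j,l)$ has valuation at least

$$v(\beta(P))+(1-\kappa)(i+j+l).$$

The term $\beta(P)$ therefore has strictly smaller valuation than all the others, and $L(\omega R)\ne0$. This contradicts (2.1). Hence $n-m\le3\sigma-1\le3\log_2m+2$. ∎
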